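\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{claim}[prop]{Claim}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\rv}{\mathbf{r}}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}}
\newcommand{\done}{\ \rule{2mm}{2mm}\medskip}

\title{Short Existence Proofs for Periodic Orbits of the\\ Fixed Homogeneous Circle Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give short, self-contained proofs of the theorems of Azev\^edo and Ontaneda on far, near, figure eight and spiral periodic orbits in the gravitational field of a fixed homogeneous circle. A continuum of figure eight orbits is obtained from one monotone angular momentum, with no perturbation theory.
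\end{abstract}

In this paper we reprove the three theorems of Azev\^edo and Ontaneda \cite{AO2} on the periodic motions of a particle attracted by a fixed homogeneous circle. We use only calculus, the convergence theorems for integrals, and the basic theorems on ordinary differential equations.

The only earlier proofs known to us are those of \cite{AO2}. They depend on two companion papers: \cite{AO1}, on merely continuous perturbations of central forces, and \cite{ACO}, on the singularities of the problem and the field near the circle. Numerical studies of the orbits can be found in \cite{BE} and \cite{SH}.

We begin with the notation. Let $\C$ be the unit circle of the $xy$-plane (the {\it horizontal plane}), with density $\lambda>0$ and mass $M=2\pi\lambda$. The position $\rv\in\R^3\setminus\C$ of the particle satisfies
\begin{equation}\label{newton}
\ddot\rv=-\nabla V(\rv),\qquad V(\rv)=-\int_\C\frac{\lambda\,du}{|\rv-u|}.
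\end{equation}
A plane containing the $z$-axis is called {\it vertical}. By symmetry, vertical planes are invariant and all carry the same dynamics.

\head{Theorem A.} {\it Given $\epsilon>0$, every vertical plane $\Lambda$ contains two periodic orbits of (\ref{newton}) whose traces are simple closed curves, symmetric about the horizontal plane, such that:
\begin{enumerate}
\item[i.] the first stays in $|\rv|\ge1/\epsilon$, is also symmetric about the $z$-axis, and encloses the origin;
\item[ii.] the second stays within distance $\epsilon$ of $\C$ and encloses a point of $\C\cap\Lambda$.
\end{enumerate}}

For the second theorem, use coordinates $q=(x,z)$ in a vertical plane. Following \cite{AO2}, we call a solution $q:[0,\tau]\to\R^2$ an {\it essential part} if
\[
x(0)>1,\qquad z(0)=\dot x(0)=0,\qquad q(\tau)=(0,0),\qquad z>0\ \text{ on }(0,\tau).
\]
By Lemma \ref{sym} below, such a solution extends by the rules $q(-t)=(x(t),-z(t))$ and $q(2\tau-t)=-q(t)$ to one of period $4\tau$, called a {\it symmetric figure eight orbit}. Its trace meets the $x$-axis only at $0$ and $\pm x(0)$, so different values of $x(0)$ give different traces.

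\head{Theorem B.} {\it Every vertical plane contains infinitely many symmetric figure eight orbits with distinct traces and embedded essential parts. In fact, there is one starting at $(a,0)$ for every $a>1$ close enough to $1$.}

\head{Corollary.} {\it The same holds for the planar symmetric Euler problem, that is, for two equal masses fixed at $(\pm1,0)$.}

\medskip
For the third theorem, use cylindrical coordinates $(r,\varphi,z)$. The angular momentum $K=r^2\dot\varphi$ is constant along an orbit. The curve $(r(t),z(t))$ is the {\it canonical projection} of the orbit. An orbit not contained in a vertical plane is {\it spiral} if this projection is periodic.

\head{Theorem C.} {\it Given $\epsilon>0$ and $K\ne0$, there is a periodic spiral orbit of angular momentum $K$ that stays within distance $\epsilon$ of $\C$. Its canonical projection is a simple closed curve around $(1,0)$, symmetric about the line $z=0$.}

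\medskip
The main simplification concerns Theorem B. In \cite{AO2} it is proved by interpolating between the two orbits of Theorem A. Possible collisions are avoided by shooting at the lines $z=1/n$ and passing to a limit, and two appendices supply a bound on return times and the embedding property. We observe instead that the angular momentum {\it about the singular point} $(1,0)$ is positive at launch and increases while $z>0$. This excludes collisions, forces the orbit to leave the first quadrant, and makes it embedded. The theorem then follows from the connectedness of the interval of launch speeds, independently of Theorem A.

The sign of this torque already appears in \cite[Appendix A]{AO2}, where it serves to show that a velocity pointing to an interval keeps doing so. Shooting between symmetry axes goes back to Birkhoff \cite{B}. In the three-body problem, angular momentum is used to prove star-shapedness in \cite{FM}, and a torque equation is combined with an energy estimate excluding collisions in \cite{L}.

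For Theorems A and C we keep the plan of \cite{AO2}: rescale towards a point mass or a straight wire, continue a circular orbit, and make a rotation angle rational. The gain here is that dominated convergence shows directly that the limit near the circle is a $C^1$ limit. Poincar\'e's classical continuation method (see \cite{V} for symmetric perturbations of the Kepler problem) then treats all three cases at once. It replaces the perturbation theorems and the topological lemma of \cite{AO1}, and no elliptic integrals are needed.

Section 1 collects two elementary lemmas. Sections 2, 3, 4 and 5 prove Theorem A, Theorem B, the Corollary and Theorem C, in that order.

\section{Preliminaries.}

We work in the $xz$-plane and identify $q=(x,z)$ with $(x,0,z)$. Put
\[
e=(1,0),\qquad \rho=|q-e|,\qquad u_\theta=(\cos\theta,\sin\theta,0),\qquad d_\theta=|q-u_\theta|,
\]
so that
\begin{equation}\label{dist}
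d_\theta^2=\rho^2+4x\sin^2(\theta/2).
\end{equation}
Let $d\mu=\lambda\,d\theta$ on $[-\pi,\pi]$, and let $G(P)=-P/|P|^3$ for $P\in\R^3\setminus\{0\}$. Then $V=-\int d_\theta^{-1}d\mu$, and (\ref{newton}) becomes $\ddot q=F(q)$, where
\begin{equation}\label{force}
F(q)=\int G(q-u_\theta)\,d\mu=-\int\frac{(x-\cos\theta,\;z)}{d_\theta^3}\,d\mu .
\end{equation}
The field $F$ is smooth away from $\pm e$ and commutes with the reflections in both axes. The energy $E=\frac12|\dot q|^2+V(q)$ is conserved.

\begin{lem}\label{est}
(i) If $x\ge0$ and $q\neq e$, then $\rho\,|F(q)|\le -V(q)\le M/\rho$.

(ii) $V(0,z)\ge-M$ for all $z$, and $V(x,0)\to-\infty$ as $x\to1$.
\end{lem}

\noindent{\bf Proof.} For (i), note that $|F|\le\int d_\theta^{-2}d\mu$ and that $d_\theta\ge\rho$ by (\ref{dist}). On the $z$-axis $d_\theta\ge1$, so $V\geq -M$. The last assertion follows from (\ref{dist}) and Fatou's lemma, because $\int d\theta/|\sin(\theta/2)|=\infty$.\done

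\begin{lem}\label{sym}
Let $f$ be a $C^1$ field commuting with a linear isometry $S$, and let $q$ be a maximal solution of $\ddot q=f(q)$. If $Sq(t_0)=q(t_0)$ and $S\dot q(t_0)=\pm\dot q(t_0)$, then $Sq(t_0+t)=q(t_0\pm t)$.
\end{lem}

\noindent{\bf Proof.} Both sides solve the same initial value problem.\done

In particular, a solution of $\ddot q=F(q)$ that is tangent to a coordinate axis at some instant lies on that axis at all times.

\section{Proof of Theorem A.}

Let $A=\{p\in\R^2:\frac12<|p|<2\}$. We call a family of fields $f_\delta:A\to\R^2$, $0\le\delta\le\frac14$, {\it regular} if $f_\delta(p)$ and its derivative in $p$ are continuous in $(\delta,p)$.

\begin{prop}\label{cont}
Let $f_\delta$ be a regular family with $f_0(p)=-kp/|p|^{n+1}$, where $k>0$ and $n\in\{1,2\}$. Suppose that each $f_\delta$ commutes with the reflection in the horizontal axis and, if $n=2$, with the reflection in the vertical axis. Then for all small $\delta\ge0$ the equation $\ddot p=f_\delta(p)$ has a periodic solution $p_\delta$ in $A$ whose trace is a simple closed curve around the origin with the same symmetries. Both $p_\delta(t)$ and its period $T_\delta$ depend continuously on their arguments.
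\end{prop}

\noindent{\bf Proof.} Start at $(1,0)$ with velocity $(0,v)$. For $(v,\delta)=(\sqrt k,0)$ the motion is circular. For nearby $(v,\delta)$ the solution therefore stays in $A$, with polar angle satisfying $\dot\psi>0$, until a time $\tau(v,\delta)$ at which $\psi=\pi/n$. Take $\psi$ as the independent variable and put
\[
w(\psi)=1/|p|,\qquad g(v,\delta)=w'(\pi/n).
\]
Since the family is regular, $\tau$, $g$ and $\partial_vg$ are continuous, by continuous dependence for the equation and its variational equation.

For $\delta=0$ the force is central and the angular momentum is $v$, so $w$ solves Binet's equation
\[
w''+w=kv^{-2}w^{n-2},\qquad w(0)=1,\quad w'(0)=0.
\]
At $v=\sqrt k$ we have $w\equiv1$, and $\eta=\partial_vw$ solves $\eta''+\omega^2\eta=-2/\sqrt k$ with zero initial data, where $\omega=\sqrt{3-n}$. Hence
\[
g(\sqrt k,0)=0,\qquad \partial_vg(\sqrt k,0)=-\frac{2\sin(\omega\pi/n)}{\omega\sqrt k}\ne0,
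\]
because $\omega/n$ is $\sqrt2$ or $\frac12$. So on a small closed interval about $\sqrt k$, and for all small $\delta$, the function $g(\cdot,\delta)$ is strictly monotone and changes sign. Its unique zero $v_\delta$ is continuous in $\delta$, being bounded and having a closed graph.

Let $p_\delta$ be the solution with $v=v_\delta$, and let $\tau=\tau(v_\delta,\delta)$. At times $0$ and $\tau$ it meets the rays $\psi=0$ and $\psi=\pi/n$ orthogonally. By Lemma \ref{sym} it continues by reflection in the lines containing these rays. Thus $\dot\psi>0$ at all times, and $p_\delta(t+2\tau)$ is $p_\delta(t)$ rotated by $2\pi/n$. So $p_\delta$ has period $T_\delta=2n\tau$, and in one period it meets each ray from the origin exactly once.\done

\subsection{Orbits far from the circle.}

The family $f_\delta(p)=\int G(p-\delta u_\theta)\,d\mu$ is regular, since $|p-\delta u_\theta|\ge\frac14$. It satisfies $f_0(p)=-Mp/|p|^3$, and $f_\delta(p)=\delta^{-2}F(p/\delta)$ for $\delta>0$.

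\head{Proof of part (i) of Theorem A.} Apply Proposition \ref{cont} with $n=2$. The curve $q(t)=\delta^{-1}p_\delta(\delta^{3/2}t)$ solves $\ddot q=F(q)$, has the required shape, and satisfies $|q|>1/(2\delta)$. Take $\delta>0$ small.\done

\subsection{Orbits near the circle.}

\begin{lem}\label{wire}
The family given by $f_\delta(p)=\delta F(e+\delta p)$ for $\delta>0$, and by $f_0(p)=-2\lambda p/|p|^2$, is regular.
\end{lem}

\noindent{\bf Proof.} Put $\gamma_\delta(s)=(u_{\delta s}-e)/\delta$ and $\gamma_0(s)=(0,s,0)$; this is continuous in $\delta$. The substitution $\theta=\delta s$ in (\ref{force}) gives
\[
f_\delta(p)=\lambda\int_{|\delta s|<\pi}G\bigl(p-\gamma_\delta(s)\bigr)\,ds .
\]
The formula also holds for $\delta=0$, because $\int_\R(|p|^2+s^2)^{-3/2}ds=2/|p|^2$. For $\delta>0$, apply (\ref{dist}) at $q=e+\delta p$, where $x\ge\frac12$, and use $|\sin(\theta/2)|\ge|\theta|/\pi$. On the range of integration this gives
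\[
|p-\gamma_\delta(s)|^2\ \ge\ \frac14+\frac{2s^2}{\pi^2},
\]
which is also clear for $\delta=0$. As $|G(P)|=|P|^{-2}$ and $\|DG(P)\|=2|P|^{-3}$, the integrand and its derivative in $p$ are bounded by a fixed multiple of $1/(1+s^2)$. The lemma follows by dominated convergence.\done

\noindent{\bf Remark.} The $C^0$ version of this limit is stated in \cite{ACO,AO2} with the constant $64\lambda$ in place of $2\lambda$. Only the sign of the constant matters.

\head{Proof of part (ii) of Theorem A.} Apply Proposition \ref{cont} with $n=1$ to this family. The curve $q(t)=e+\delta p_\delta(t/\delta)$ solves $\ddot q=F(q)$, has the required shape, and satisfies $|q-e|<2\delta$. Take $\delta>0$ small.\done

\section{Proof of Theorem B: Figure Eights.}

Fix $a>1$ with $V(a,0)<-M$. By Lemma \ref{est}(ii), every $a>1$ close to $1$ qualifies. For $v>0$ let $q=(x,z)$ be the solution of $\ddot q=F(q)$ with
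\[
q(0)=(a,0),\qquad \dot q(0)=(0,v).
\]
Its energy is $E=\frac12v^2+V(a,0)$. Let $(0,\tau)$ be the largest interval of this form on which $q$ is defined and lies in the open quadrant $\Omega=\{x>0,\ z>0\}$.

\begin{prop}\label{exit}
For every $v>0$ the time $\tau$ is finite, the solution continues beyond $\tau$, and $q:[0,\tau]\to\R^2$ is an embedding.
\end{prop}

\noindent{\bf Proof.} On $[0,\tau)$ write $q-e=\rho(\cos\psi,\sin\psi)$ with $0\le\psi<\pi$. The angular momentum about $e$ is
\[
h=(x-1)\dot z-z\dot x=\rho^2\dot\psi .
\]
By (\ref{force}),
\begin{equation}\label{torque}
\dot h=z\int\frac{1-\cos\theta}{d_\theta^3}\,d\mu\ \ge0,\qquad\text{so}\qquad h\ge h_0:=(a-1)v>0 .
\end{equation}
In particular $\psi$ is strictly increasing.

Suppose $\tau=\infty$. By (\ref{force}), $\ddot x<0$ whenever $x\ge1$. Since $\dot x(0)=0$, we cannot have $x\ge1$ forever. So at some time $t_1$ we have $\cos\psi=-c<0$. From then on $0<x=1+\rho\cos\psi\le1-c\rho$, so $\rho<1/c$ and $\dot\psi\ge c^2h_0$. This contradicts $\psi<\pi$. Thus $\tau<\infty$.

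Next, by (\ref{torque}) and Lemma \ref{est}(i),
\[
h_0^2\le\rho^2|\dot q|^2=2\rho^2(E-V)\le2E\rho^2+2M\rho .
\]
Hence $\rho$ is bounded away from $0$ on $[0,\tau)$. It follows that $\dot q$ is bounded there, and so is $q$. The other singular point $-e$ is not in $\overline\Omega$. Therefore $(q,\dot q)$ stays in a compact part of phase space, and the solution continues beyond $\tau$.

Finally, $\dot\psi>0$ and $0\le\psi\le\pi$ on $[0,\tau]$, so $q$ is an embedding.\done

\noindent{\bf Proof of Theorem B.} By Proposition \ref{exit}, the exit point $q(\tau)\in\partial\Omega$ exists for every $v>0$. Consider the disjoint sets
\[
\X=\{v>0:\ x(\tau)>0\},\qquad \Z=\{v>0:\ z(\tau)>0\},
\]
which correspond to exit through the positive $x$-axis and the positive $z$-axis. We need three claims, proved below.

\begin{claim}\label{open} $\X$ and $\Z$ are open. \end{claim}
\begin{claim}\label{slow} $\X$ contains all small $v$. \end{claim}
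\begin{claim}\label{fast} $\Z$ contains all large $v$. \end{claim}

Since $(0,\infty)$ is connected, some $v$ lies in neither set. For this $v$ we have $q(\tau)=(0,0)$. So $q|_{[0,\tau]}$ is an essential part starting at $(a,0)$, and it is embedded by Proposition \ref{exit}.\done

\noindent{\bf Proof of Claim \ref{open}.} By Lemma \ref{sym}, $q$ crosses the axes transversally. So if $v\in\X$, there is $t'>\tau$ with $x>0$ on $[0,t']$ and $z(t')<0$. If $v\in\Z$, there is $t'>\tau$ with $z>0$ on $(0,t']$ and $x(t')<0$. These conditions persist when $v$ changes slightly (for $z>0$ near $t=0$, use $\dot z(0)>0$). They imply $v\in\X$ and $v\in\Z$, respectively.\done

\noindent{\bf Proof of Claim \ref{slow}.} For small $v$ we have $E<-M$. By Lemma \ref{est}(ii) the solution cannot reach the $z$-axis.\done

\noindent{\bf Proof of Claim \ref{fast}.} For large $v$ we have $E>0$. By Lemma \ref{est}(i), on $[0,\tau]$,
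\[
\frac{d^2}{dt^2}\,\frac{\rho^2}{2}=|\dot q|^2+(q-e)\cdot F\ \ge\ 2(E-V)+V\ \ge\ 2E .
\]
As $\dot\rho(0)=0$, this gives $\rho^2\ge(a-1)^2+2Et^2$. Since $|F|\le M/\rho^2$, on $[0,\tau]$ we get
\[
\dot z\ \ge\ v-\int_0^\infty\frac{M\,dt}{(a-1)^2+2Et^2}\ =\ v-\frac{\pi M}{2(a-1)\sqrt{2E}} .
\]
For large $v$ the right side is positive, and so $z(\tau)>0$.\done

\section{Proof of the Corollary: The Symmetric Euler Problem.}

Let each center have mass $M/2$. This problem is obtained by taking for $\mu$ the measure with atoms of mass $M/2$ at $\theta=0$ and $\theta=\pi$. Formulas (\ref{dist}) and (\ref{force}) and both reflection symmetries remain valid, and we still have $\ddot x<0$ for $x\geq1$. Lemma \ref{est} also remains valid, its last assertion now following from $V\le-M/(2\rho)$. Section 3 uses nothing else about $\mu$, so it applies unchanged.\done

\section{Proof of Theorem C: Spiral Orbits.}

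Write $q=(r,z)$. For angular momentum $K$, equation (\ref{newton}) in cylindrical coordinates reads
\begin{equation}\label{red}
\ddot q=F(q)+\frac{K^2}{r^3}\,e,\qquad \dot\varphi=\frac K{r^2}.
\end{equation}
Substitute $q(t)=e+\delta p(t/\delta)$, with $p=(\xi,\zeta)$. The first equation becomes
\[
\ddot p=f_\delta(p)+\frac{\delta K^2}{(1+\delta\xi)^3}\,e,
\]
where $f_\delta$ is the family of Lemma \ref{wire}. The added term is smooth, vanishes at $\delta=0$, and commutes with the reflection in the horizontal axis. So Proposition \ref{cont} applies with $n=1$ and gives solutions $p_\delta=(\xi_\delta,\zeta_\delta)$ for $0\le\delta\le\delta_0$. We may take $0<\delta_0\le\epsilon/2$.

For $\delta>0$ the corresponding $q$ has period $\delta T_\delta$. It traces a simple closed curve around $e$, symmetric about $z=0$, with $|q-e|<\epsilon$. Integrating the second equation of (\ref{red}) gives a spiral orbit of angular momentum $K$ with this canonical projection. In each period of $q$ the angle $\varphi$ advances by
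\[
\Theta(\delta)=K\delta\int_0^{T_\delta}\frac{ds}{(1+\delta\xi_\delta(s))^2}.
\]
The right side is continuous on $[0,\delta_0]$ and vanishes exactly at $\delta=0$. Hence for every large integer $m$ there is $\delta\in(0,\delta_0]$ with $|\Theta(\delta)|=2\pi/m$. For this $\delta$ the spiral orbit has period $m\delta T_\delta$.\done

\end{document}
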